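\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Scl}{\mathsf{cl}}
\newcommand{\Sgr}{\mathsf{gr}}
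\newcommand{\Sps}{\mathsf{ps}}
\newcommand{\Six}{\mathsf{ix}}
\newcommand{\Sbl}{\mathsf{bl}}
\newcommand{\Seq}{\mathsf{eq}}
\newcommand{\Sco}{\mathsf{co}}
\newcommand{\Spt}{\mathsf{pt}}
\newcommand{\Ssh}{\mathsf{sh}}
\newcommand{\Sln}{\mathsf{ln}}
\newcommand{\Sv}{\mathsf{v}}

\title{Separating Non-redundancy and Kernel Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $n$-variable instance of the constraint satisfaction problem for a relation $R$ always has an equivalent subinstance with at most $\NRD(R,n)$ constraints, where $\NRD$ denotes non-redundancy. Carbonnel asked whether a kernel of this size can always be computed in polynomial time. We give two conditional negative answers, each with a gap of any prescribed power of $\log n$. If noisy 4XOR is subexponentially hard, then for some finite relation no equivalent instance of this size can be found efficiently. If noisy 4XOR is hard for nondeterministic circuits, and the quadratic lower bound for linear $4$-query locally decodable codes has a suboptimal exponent, then for some finite relation no efficient compression of any kind reaches this size.
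\end{abstract}

\section{Introduction}

Let $D$ be a finite domain and $R\subseteq D^r$ a relation. An instance of $\CSP(R)$ consists of $n$ variables and a set of $r$-tuples of variables, called constraints. We seek an assignment which maps every constraint into $R$. The instance is \emph{non-redundant} if each constraint is violated by some assignment that satisfies all the others, and $\NRD(R,n)$ is the largest size of such an instance. Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} introduced this parameter to study learning. It has since been shown to determine the size of CSP sparsifiers~\cite{BG25} and to govern the space needed to decide satisfiability in a stream~\cite{SV26}.

Those two results concern only the amount of information that has to be kept. In \emph{kernelization}, the smaller instance must also be computed efficiently. Deleting implied constraints one at a time always leaves at most $\NRD(R,n)$ of them, but recognizing an implied constraint is coNP-hard in general.

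\subsection{Understanding Non-redundancy and Kernelization}

The kernels of \cite{JP19,CJP20,LW20} avoid this difficulty through algebra. A low-degree polynomial or an embedding into a tractable relation bounds the non-redundancy, and the proof of the bound also identifies constraints that can be deleted. Haviv~\cite{Hav26} gives a recent account of the relationship between the two notions. Carbonnel~\cite{Car22} raised the following question, which Brakensiek, Guruswami, and Putterman~\cite{BGP26} list as a major open problem in their work separating non-redundancy from chain length.

\begin{center}
\emph{Does every $\CSP(R)$ have a polynomial-time kernel with $O(\NRD(R,n))$ constraints?}
\end{center}

A counterexample faces two obstacles. First, it needs an upper bound on non-redundancy whose proof does not yield an algorithm. Second, the usual lower bound method is unavailable. Lower bounds by OR-composition~\cite{FS11,DvM14} also hold against co-nondeterministic kernels, and every CSP has a co-nondeterministic kernel with $\NRD(R,n)$ constraints: guess an unsatisfiable subinstance.

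\subsection{Our Work}

We answer the question in the negative under average-case hypotheses. In the problem $\XOR(\kappa,\delta)$ there are four sets of $N$ unknowns over $\F_2$ and $\lceil N^\kappa\rceil$ equations. The left side of each equation is the sum of four independent uniformly random unknowns, one from each set. In the \emph{null} case the right sides are uniformly random. In the \emph{planted} case they are computed from a uniformly random solution and then flipped independently with probability $N^{-\delta}$.

We call the problem \emph{hard} if there is $\gamma>0$ such that, for all large $N$, every circuit of size $2^{N^\gamma}$ has
\[
\Pr[\text{accept}\mid\text{null}]-\Pr[\text{accept}\mid\text{planted}]<1/100 .
\]
Following Rudich~\cite{Rud97}, we call it \emph{nondeterministically hard} if this also holds for nondeterministic circuits.

\begin{hypothesis}\label{hyp:A}
There is $\delta>0$ such that $\XOR(\kappa,\delta)$ is hard for every $\kappa\in(1,2)$.
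\end{hypothesis}

This is a low-noise form of the sparse LPN assumption of Alekhnovich~\cite{Ale03}. For $\kappa<2$, known spectral methods take time about $\exp(N^{2-\kappa})$~\cite{RRS17}, and sum-of-squares cannot do much better~\cite{KMOW17}. We use the hypothesis where short linear dependencies among the equations exist and would reveal the planted case. So, as in the cryptosystem of \cite{ABW10}, it includes the assertion that they are hard to find.

\begin{theorem}\label{thm:equiv}
Assume Hypothesis~\ref{hyp:A}. For every $t$ and each of the following tasks, there are a finite relation $R$ and an integer $k$ such that $\NRD(R,n)=O(n^k)$, but no randomized polynomial-time algorithm performs the task on all $n$-variable instances of $\CSP(R)$ with success probability $2/3$.
\begin{enumerate}[label=(\alph*)]
\item Output an instance of $\CSP(R)$ with $O(n^k\log^t n)$ constraints that has the same variables and the same satisfying assignments.
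\item Output a subinstance with $O(n^k\log^t n)$ constraints that is satisfiable exactly when the input is.
\end{enumerate}
\end{theorem}

The bound on non-redundancy in Theorem~\ref{thm:equiv} is unconditional. The theorem covers every kernel that works by deleting constraints. To exclude arbitrary kernels we use two other hypotheses.

\begin{hypothesis}\label{hyp:B}
$\XOR(\kappa,\delta)$ is nondeterministically hard whenever $\kappa>1$, $\delta>0$ and $\kappa+\delta<2$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:C}
There is $\rho>0$ with the following property, for every fixed $\eps>0$. If a list of $N$ vectors in $\F_2^K$ contains, for each unit vector, $\eps N$ disjoint quadruples summing to that vector, then $K=O(N^{1/2-\rho})$.
\end{hypothesis}

The range in Hypothesis~\ref{hyp:B} is the one in which certificates in the style of Feige, Kim, and Ofek~\cite{FKO06} fail, because the shortest dependencies have length about $N^{2-\kappa}$. Related nondeterministic assumptions appear in \cite{CL24}. Hypothesis~\ref{hyp:C} says that the exponent in the bound $K=\widetilde O(\sqrt N)$ for $4$-query locally decodable codes (LDCs)~\cite{KdW04} is not optimal for linear codes. This is open, but all known constructions, such as \cite{Efr12}, have $K=N^{o(1)}$.

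A \emph{compression} is a deterministic polynomial-time map from instances to strings whose output determines whether the input is satisfiable.

\begin{theorem}\label{thm:general}
Assume Hypotheses~\ref{hyp:B} and~\ref{hyp:C}. For every $t$ there are a finite relation $R$ and an integer $k$ such that $\NRD(R,n)=O(n^k)$, but $\CSP(R)$ has no compression to $O(n^k\log^t n)$ bits. In particular, some $\CSP(R)$ has no kernel with $O(\NRD(R,n))$ constraints.
\end{theorem}

\paragraph{The Relation and an Overview of Techniques.}
Each constraint will contain a 4XOR equation, and the equations are divided into classes. An assignment that violates a single constraint from class $c$ has to give value $1$ to the equations of class $c$ and value $0$ to the rest. If this is possible for every class, the assignments generate an LDC with one message bit per class. Lower bounds for LDCs therefore limit the non-redundancy.

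So far, Gaussian elimination finds the feasible classes. We therefore let an assignment declare some equations \emph{noisy} and ignore them. Finding the feasible classes is now a noisy XOR problem. If the noise is sparse, then most equations are clean under all of the assignments at once, and we still obtain an LDC.

The main difficulty is to make a fixed finite relation force the noise to be sparse. This has to work in every large instance, including those from which an adversary has deleted most of the constraints meant to enforce it. We divide the equations into blocks, attach an affine plane to each block, and give each equation of the block its own direction. An assignment supplies a function on each plane. It may declare an equation noisy only if that function is constant along the corresponding direction. Two such directions force the function to be essentially constant. A Hadamard-type test makes the function depend on the violated constraint, so this can happen for only a few of the assignments. A padding step then fixes the relative sizes of all these objects.

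We use several earlier ideas. Conditional non-redundancy comes from \cite{BCK20,BG25}. Excluding four-cycles with a conditional predicate, and controlling exponents with variables indexed by subsets of coordinates, both appear in \cite{BGJ25}. Two-query LDCs are used to bound non-redundancy in \cite{BCG26}. The proof of Theorem~\ref{thm:general} ends with a simple form of Drucker's principle~\cite{Dru15} that a compression is insensitive to most of its input.

\section{Preliminaries}

\subsection{CSPs and Non-redundancy}

A \emph{witness} for a constraint is an assignment that violates it and satisfies all the others. We will want to add Boolean circuits to our instances, and the next fact lets us do so within a single relation.

\begin{fact}\label{fact:product}
Let $R$ be a nonempty relation on $D$, where $|D|\ge2$. Let $R^\times$ be the Cartesian product of $R$ and all nonempty ternary relations on $D$. Then $\NRD(R^\times,n)\le\NRD(R,n)+O(n^3)$. An instance using $R$ and nonempty ternary relations can be rewritten, constraint by constraint, as an instance of $\CSP(R^\times)$ with $O(1)$ more variables. The rewriting preserves the satisfiability of every subinstance.
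\end{fact}

\begin{proof}
In a non-redundant instance of $\CSP(R^\times)$, group the constraints by a factor that their witness violates. Each group projects injectively to a non-redundant instance for that factor. For the rewriting, fill the unused factors of each constraint with dummy variables, one for each coordinate of $R^\times$.
\end{proof}

Ternary relations can test any property of a single variable and can express Boolean gates. So a circuit with $O(n)$ gates costs $O(n)$ further variables.

We also need the generalized H\"older inequality.

\begin{fact}[Finner~\cite{Fin92}]\label{fact:finner}
Let $\pi$ range over a finite product of finite sets. Let $\Pi_1,\dots,\Pi_j$ be nonempty sets of coordinates, with weights $\alpha_i>0$ such that the sets containing each coordinate have total weight $1$. Then for nonnegative functions $F_i$,
\[
\sum_\pi\prod_i F_i(\pi_{\Pi_i})^{\alpha_i}\le\prod_i\Big(\sum_{\pi_{\Pi_i}}F_i(\pi_{\Pi_i})\Big)^{\alpha_i}.
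\]
\end{fact}

\subsection{Locally Decodable Codes}

\begin{definition}\label{def:code}
For reals $N,G\ge1$, an \emph{$(N,G)$-code} consists of disjoint sets $V_1,\dots,V_4$ of size at most $N$, a finite set $\cC$ of classes, a vector $\chi(v)\in\F_2^{\cC}$ for each vertex $v$, and a set of edges $E_c\subseteq V_1\times\dots\times V_4$ for each $c\in\cC$. We require the following for every $c$.
\begin{enumerate}
\item The four vectors on each edge of $E_c$ sum to the unit vector $\mathbf e_c$.
\item $E_c$ is a union of at most $G$ matchings.
\item An edge of $E_c$ is determined by its \emph{front} $(v_1,v_2)$, and also by its \emph{back} $(v_3,v_4)$.
\end{enumerate}
Let $\Phi(N,G)$ be the maximum of $\sum_c|E_c|$ over all $(N,G)$-codes.
\end{definition}

The next bound is the standard Kikuchi graph reduction (see \cite{WEM19,AGKM23}) followed by the two-query argument of \cite{GKST06}. We include a proof for our parameters.

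\begin{lemma}\label{lem:kikuchi}
If $G\le N$, then $\Phi(N,G)=O(N^{3/2}G^{1/2}\log 2N)$.
\end{lemma}

\begin{proof}
Put each vertex in a random set $Y$ independently with probability $\theta=1/(8\sqrt{NG})$, and let $X=\sum_{v\in Y}\chi(v)$. For $e=(v_1,\dots,v_4)\in E_c$, let $\mathcal A_e$ be the event that
\begin{itemize}
\item $v_1,v_2\in Y$ and $v_3,v_4\notin Y$, and
\item no other edge of $E_c$ has its front or its back inside $Y\cup\{v_3,v_4\}$.
\end{itemize}
Given the first condition, the second fails with probability at most $2(2G\theta+NG\theta^2)\le17/32$. Hence $\Pr[\mathcal A_e]\ge\theta^2/4$.

For fixed $c$ these events are disjoint. On $\mathcal A_e$, map $Y$ to $Y\triangle\{v_1,\dots,v_4\}$. The image has the same probability as $Y$. It contains exactly one back from $E_c$, so the map is injective on $\bigcup_e\mathcal A_e$. The map adds $\mathbf e_c$ to $X$. Since a bit of bias $\xi$ has entropy at least $2\min(\xi,1-\xi)$, we get
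\[
H(X_c\mid X_{\cC\setminus\{c\}})\ \ge\ \sum_x\min\big(\Pr[X=x],\Pr[X=x+\mathbf e_c]\big)\ \ge\ |E_c|\theta^2/4 .
\]
The left sides sum to at most $H(X)\le H(Y)=O(N\theta\log 2N)$.
\end{proof}

\begin{lemma}\label{lem:ldc}
Under Hypothesis~\ref{hyp:C}, there is $\rho\in(0,1/4]$ such that $\Phi(N,G)=O(GN^{3/2-\rho})$.
\end{lemma}

\begin{proof}
Keeping the largest matching of each class shows that $\Phi(N,G)\le G\,\Phi(N,1)$. Take an $(N,1)$-code with $E\ge N$ edges, and let $\Delta=\lceil E/N\rceil$. Split each vertex into copies with the same vector, so that all degrees are at most $\Delta$ and each part has at most $2N$ vertices.

Throw the classes independently into $8\Delta$ bins. Each edge meets fewer than $4\Delta$ others, all from other classes. So for some outcome at least $E/2\ge\Delta N/4$ edges meet no other edge of their bin. A bin holds at most $2N$ such edges. Therefore at least $\Delta/16$ bins hold at least $N/64$ of them, and we call these bins large.

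Apply the linear map that sends $\mathbf e_c$ to the unit vector of its bin if that bin is large, and to $0$ otherwise. Hypothesis~\ref{hyp:C} now gives $\Delta=O(N^{1/2-\rho})$. We may decrease $\rho$ to $1/4$ if necessary.
\end{proof}

\section{The Hard (Conditional) Predicate}\label{sec:predicate}

Fix positive integers $\ell,d,g,T$ with $\ell+4\le d$ and $g<d$. Set
\[
w=\ell+d+g,\qquad s=4\ell+w+27,\qquad p=w+s-1 .
\]
Throughout this section we assume that
\begin{equation}\label{eq:forbid}
\Phi(m^d,m^g)=O(m^{w-2})\qquad\text{for real }m\ge1 .
\end{equation}
Section~\ref{sec:kernels} chooses parameters for which this holds. All sizes will be expressed through two quantities $m$ and $q$, and we abbreviate
\[
L=m^\ell,\quad G=m^g,\quad N=m^d,\quad M=LGN=m^w,\quad A=Lm^4,\quad B=M/A,\quad S=m^s .
\]
The predicate itself does not depend on $m$ or $q$.

A \emph{pattern} gives a value to each of the following \emph{components}:
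\begin{itemize}
\item a bit $\mu_X$ for each $X\in\{\Scl,\Sgr,\Sps,\Sbl,\Sco,\Ssh,\Sv_1,\dots,\Sv_4\}$, and a vector $\nu\in\F_2^{sT}$;
\item bits $x_1,\dots,x_4$, and noise flags $z\in\{0,1\}^w$;
\item states $\sigma,\tau\in\{0,1,2\}$, and values $f,f^+,h\in(\F_2^{sT})^w$.
\end{itemize}
We say that $X$ is \emph{marked} if $\mu_X=1$, and that $\Six$ is marked if $\nu$ is the all-ones vector. A pattern is \emph{full} if all eleven are marked. The \emph{keys} are the sets
\begin{gather*}
\{\Six,\Sbl,\Sps,\Sco\},\qquad\{\Six,\Sbl,\Sps,\Ssh\},\qquad\{\Six,\Sco,\Scl,\Sv_1,\Sv_2\},\qquad\{\Six,\Sco,\Scl,\Sv_3,\Sv_4\},\\
\{\Six,\Sco,\Scl,\Sgr,\Sv_i\}\quad(i=1,\dots,4).
\end{gather*}
Let $Q$ be the set of patterns that obey the following rules, and let $P$ be the set of patterns in $Q$ that are not full.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:key} If every member of some key is marked, then the pattern is full.
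\item\label{r:plane} $(\sigma,\tau)\in\{(2,2),(2,1),(1,2),(1,0),(0,1),(0,0)\}$. Moreover, $(\sigma,\tau)=(2,2)$ exactly when $\Sbl,\Sps,\Sco$ are all marked.
\item\label{r:shift} $f_j+f^+_j=\nu$ for every $j\in[w]$.
\item\label{r:line} If $z_j=1$, then $f_j=h_j$.
\item\label{r:xor} If $z=0$, then $x_1+x_2+x_3+x_4=\mu_{\Scl}$ in $\F_2$.
\end{enumerate}

We group the components into overlapping sets called \emph{sorts}. Each sort has a \emph{nominal size}.
\begin{center}
\begin{tabular}{llll}
sort & meaning & components & nominal size\\ \hline
$\Scl$ & class & $\mu_{\Scl}$ & $L$\\
$\Sgr$ & group number & $\mu_{\Sgr}$ & $G$\\
$\Sps$ & position in a block & $\mu_{\Sps}$ & $A$\\
$\Six$ & index & $\nu$ & $S$\\
$\Sv_i$ & $i$th unknown & $\mu_{\Sv_i},x_i$ & $N$\\
$\Sbl$ & block & $\mu_{\Sbl},\mu_{\Scl},\mu_{\Sgr}$ & $B$\\
$\Seq$ & equation & those of $\Sbl$, and $\mu_{\Sps},z$ & $M$\\
$\Sco$ & coordinates in the plane & $\mu_{\Sco}$ & $q^2$\\
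$\Spt$ & point & those of $\Sbl$, and $\mu_{\Sco},\sigma,f$ & $Bq^2$\\
$\Ssh$ & shifted point & those of $\Sbl$, and $\mu_{\Ssh},f^+$ & $Bq^2$\\
$\Sln$ & line & those of $\Seq$, and $\tau,h$ & $Mq$
\end{tabular}
\end{center}

\subsection{Planting a Witness}\label{sec:plant}

We first describe the intended use of $P\mid Q$. Let $b$ be a large integer, and put $m=b^T$ and $q=2^{sTb}$. Then $A\le q$. Identify the additive group of $\F_q$ with the $sT\times b$ matrices over $\F_2$. For $J\in[b]^{sT}$, let $E_J\in\F_q$ be the matrix whose $i$th row has a single $1$, in column $J_i$. There are $S$ choices of $J$.

Suppose we are given $M$ equations on four sets of $N$ unknowns. Write $(i_1,\dots,i_4)$ for the unknowns of an equation $e$, and $y_e$ for its right side. Divide the list in a fixed way into $L$ classes. Divide each class into groups of $N$ equations, numbered $1,\dots,G$, and each group into blocks of $A$ equations. The positions within a block are indexed by a fixed set of $A$ elements of $\F_q$.

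A \emph{cell} is a triple $(e,J,u)$ consisting of an equation, an index $J\in[b]^{sT}$, and a point $u=(u_1,u_2)\in\F_q^2$. It has one \emph{name} of each sort. Its names of sorts $\Scl,\Sgr,\Sps,\Sbl$ are the class, group number, position $a$, and block $\beta$ of $e$. Its other names are
\begin{gather*}
\Seq:e,\qquad\Six:J,\qquad\Sco:u,\qquad\Sv_1:(i_1,y_e),\qquad\Sv_2:i_2,\qquad\Sv_3:i_3,\qquad\Sv_4:i_4,\\
\Spt:(\beta,u),\qquad\Ssh:(\beta,u+(E_J,0)),\qquad\Sln:(e,u_1+au_2).
\end{gather*}
We view the name $(e,\xi)$ as the line $u_1+au_2=\xi$ in the plane of block $\beta$. The number of possible names of each sort is its nominal size, except that $\Sv_1$ has $2N$.

Call an equation \emph{isolated} if it shares no unknown with another equation of its group, and shares neither $(i_1,i_2)$ nor $(i_3,i_4)$ with another equation of its class.

\begin{lemma}\label{lem:plant}
Let $\omega^\circ=(e^\circ,J^\circ,u^\circ)$ be a cell with $e^\circ$ isolated. Suppose that for some assignment to the unknowns, all but at most $w$ equations $e$ in each block satisfy
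\begin{equation}\label{eq:flip}
(\text{left side of }e)+y_e=\mathbf 1[e\text{ is in the class of }e^\circ].
\end{equation}
Then each name can be given values for the components of its sort so that the following holds. The names of every cell agree on shared components and form a pattern in $Q$, and this pattern is full exactly for $\omega^\circ$.
\end{lemma}

\begin{proof}
Set $\mu_X=1$ when the name of sort $X$ is that of $\omega^\circ$. Every name whose sort contains $\mu_X$ determines the name of sort $X$, so this is well defined. Define the $\F_2$-linear map $\psi:\F_q\to\F_2^{sT}$ by $\psi(\xi)_i=\xi_{i,J^\circ_i}$. Give $J$ the value $\nu=\psi(E_J)$, which is all-ones exactly for $J=J^\circ$. Since $e^\circ$ is isolated, $\omega^\circ$ is the only cell in which a whole key is marked. This gives \ref{r:key} and the statement about full patterns.

In the block of $e^\circ$, give state $2$ to the point and the line of $\omega^\circ$. Give state $1$ to the other points on that line and to the other lines through that point. All remaining points and lines, in every block, get state $0$. Two points lie on at most one line, so \ref{r:plane} holds.

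For each block $\beta$, choose positions $a_{\beta,1},\dots,a_{\beta,w}$ that include all failures of \eqref{eq:flip}. For an equation of $\beta$ in position $a$, set $z_j=\mathbf 1[a=a_{\beta,j}]$. Also set
\[
f_j(\beta,u)=f^+_j(\beta,u)=\psi(u_1+a_{\beta,j}u_2),\qquad h_j(e,\xi)=\psi(\xi).
\]
Then \ref{r:shift} follows from the linearity of $\psi$, and \ref{r:line} is immediate. Finally, let $x_2,x_3,x_4$ be the values of the unknowns, and let $x_1$ at the name $(i_1,y)$ be the value of $i_1$ plus $y$. Then \eqref{eq:flip} gives \ref{r:xor}.
\end{proof}

\subsection{Upper Bounding Non-Redundancy}

We now show that a non-redundant instance with sorts of these sizes is smaller than the set of all cells by a factor $\Omega(m)$. No algebraic structure is assumed here.

\begin{definition}
A \emph{system} is a finite nonempty set $\Omega$ together with patterns $\varphi_\omega(\omega')\in Q$, for $\omega,\omega'\in\Omega$, such that $\varphi_\omega(\omega')$ is full exactly when $\omega=\omega'$. We call $\varphi_\omega$ the witness of $\omega$.

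For a sort $X$, the \emph{$X$-label} of $\omega'$ is the list of the restrictions of $\varphi_\omega(\omega')$ to $X$, over all $\omega\in\Omega$. We write $|X|$ for the number of distinct $X$-labels.
\end{definition}

Labels play the role of variables: each witness gives an $X$-label a value for every component of $X$. If $X\subseteq X'$ as sets of components, then the $X'$-label determines the $X$-label, and we say that it \emph{lies over} it.

\begin{claim}\label{claim:basic}
The following hold in any system.
\begin{enumerate}[label=(\roman*)]
\item An element is determined by its labels in any key. In particular it is determined by its $(\Six,\Seq,\Spt)$-labels, and by its $(\Six,\Seq,\Ssh)$-labels.
\item Let $U_1\ne U_2$ be $\Spt$-labels and $\Lambda_1\neq\Lambda_2$ be $\Sln$-labels. Then the four pairs $(U_i,\Lambda_j)$ cannot all occur in elements with a common $\Six$-label.
\end{enumerate}
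\end{claim}

\begin{proof}
If $\omega$ and $\omega'$ agree on a key, then $\varphi_\omega(\omega')$ is full by \ref{r:key}. This proves (i).

For (ii), take the witness of the element with $(U_1,\Lambda_1)$. It marks the common $\Six$-label and gives state $2$ to $U_1$ and $\Lambda_1$. By \ref{r:plane} and \ref{r:key}, none of the other three elements has states $(2,2)$. So $U_2$ and $\Lambda_2$ both get state $1$, which contradicts \ref{r:plane}.
\end{proof}

\begin{lemma}\label{lem:core}
There is a constant $C$ such that the following holds for all reals $m,q\ge1$. If $|X|$ is at most the nominal size of $X$ for every sort $X$, then $|\Omega|\le C\,MSq^2/m=Cm^pq^2$.
\end{lemma}

\begin{proof}
Write $|\Omega|=\eps MSq^2$. The first key gives $\eps\le1$. Suppose that $\eps>C/m$ for a sufficiently large constant $C$, so that also $m>C$. We will extract a code that violates \eqref{eq:flip}'s counterpart for codes, the bound \eqref{eq:forbid}.

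\paragraph{Step 1: Choosing the witnesses.}
By Claim~\ref{claim:basic}(i), $\Omega$ is the edge set of a simple bipartite graph. On one side are at most $LS$ pairs $(c,J)$ of $(\Scl,\Six)$-labels. On the other are at most $q^2GN$ triples of $(\Sco,\Sgr,\Sv_1)$-labels. The squared degrees of the pairs sum to at least $|\Omega|^2/(LS)$. So some triple has a neighborhood $\cI$ whose degrees sum to at least $\eps^2MSq^2$. Let $\Omega_1$ be the set of elements whose pair is in $\cI$. Then $|\Omega_1|\ge\eps^2MSq^2$.

For $(c,J)\in\cI$, let $\varphi_{c,J}$ be the witness of the element joining $(c,J)$ to the chosen triple. This witness marks the triple. By \ref{r:key}, for all $(c,J),(c',J')\in\cI$,
\begin{equation}\label{eq:onehot}
\varphi_{c,J}\text{ marks both }c'\text{ and }J'\iff(c,J)=(c',J').
\end{equation}

\paragraph{Step 2: Removing crowded labels.}
Let $\lambda=8/\eps^2$, and note that $\lambda\le m^2$. Call a $\Sbl$-label \emph{crowded} if over it lie more than $\lambda A$ labels of sort $\Seq$, or more than $\lambda q^2$ of sort $\Spt$, or more than $\lambda q^2$ of sort $\Ssh$. There are at most $3B/\lambda$ crowded $\Sbl$-labels. By the first key, each occurs in at most $ASq^2$ elements.

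Call an $\Seq$-label crowded if more than $\lambda q$ labels of sort $\Sln$ lie over it. There are at most $M/\lambda$ of these, and each occurs in at most $Sq^2$ elements.

Deleting all elements with a crowded label removes at most $4MSq^2/\lambda$ elements. This leaves $\Omega_2\subseteq\Omega_1$ with $|\Omega_2|\ge\eps^2MSq^2/2$.

\paragraph{Step 3: The noise is sparse.}
Fix a $\Scl$-label $c$, a number $j\in[w]$, and a $\Sbl$-label $\beta$. Let $Z$ be the set of those $\omega\in\Omega_2$ with $\Sbl$-label $\beta$ whose $\Six$-label $J$ has the following two properties: $(c,J)\in\cI$, and $\varphi_{c,J}(\omega)$ has $z_j=1$. We claim that
\begin{equation}\label{eq:sparse}
|Z|\le2\lambda Sq^2 .
\end{equation}

Suppose not. At most $\lambda Sq^2$ pairs $(J,U)$ of $(\Six,\Spt)$-labels occur in $Z$. Hence more than $\lambda Sq^2$ ordered pairs of distinct elements of $Z$ share their pair $(J,U)$. Two such elements have different $\Seq$-labels, and at most $\lambda A$ labels of that sort occur in $Z$. Put $\theta=1/(\lambda A^2)$. By averaging, there are $\Seq$-labels $e\ne e'$ and a set $\cT$ of more than $\theta Sq^2$ pairs $(J,U)$ such that $Z$ contains both an element with labels $(J,e,U)$ and one with labels $(J,e',U)$.

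For $(J,U)\in\cT$, write $\Lambda,\Lambda'$ for the $\Sln$-labels of these two elements, and $U^+$ for the $\Ssh$-label of the first. Let $\cJ$ be the set of all $J$ occurring in $\cT$. We record the values of $f_j$, $f_j^+$ and $h_j$ under all the witnesses $\varphi_{c,J'}$ with $J'\in\cJ$. This gives vectors $F(U)$, $F^+(U^+)$ and $H(\Lambda)$, each indexed by $\cJ$. Every one of these witnesses sets $z_j=1$ on both $e$ and $e'$. So \ref{r:line} gives
\begin{equation}\label{eq:lines}
H(\Lambda)=F(U)=H(\Lambda')\qquad\text{for every }(J,U)\in\cT .
\end{equation}

Call a vector \emph{popular} if it equals $H(\Lambda)$ for at least $\theta q/(2\lambda)$ of the $\Sln$-labels $\Lambda$ over $e$. There are at most $2\lambda^2/\theta$ popular vectors. For fixed $J$, the map $U\mapsto(\Lambda,\Lambda')$ is injective by Claim~\ref{claim:basic}(ii). There are at most $\lambda q$ choices for $\Lambda'$. If $F(U)$ is not popular, then by \eqref{eq:lines} each choice leaves fewer than $\theta q/(2\lambda)$ choices for $\Lambda$. Thus for each $J$, at most $\theta q^2/2$ pairs $(J,U)\in\cT$ have $F(U)$ unpopular. It follows that more than $\theta Sq^2/2$ pairs in $\cT$ have $F(U)$ popular.

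Next, the map $(J,U)\mapsto(F(U),U^+)$ is injective on $\cT$. Indeed, by \ref{r:shift}, coordinate $J'$ of $F(U)+F^+(U^+)$ is the value $\nu$ that $\varphi_{c,J'}$ gives to $J$. By \eqref{eq:onehot}, this is all-ones exactly when $J'=J$. So we recover $J$, and then $(J,e,U^+)$ determines the element and hence $U$. Comparing the two counts,
\[
\frac{\theta Sq^2}{2}<\frac{2\lambda^2}{\theta}\cdot\lambda q^2,\qquad\text{so}\qquad S<4\lambda^5A^4\le4m^{4\ell+26}.
\]
This contradicts the choice of $s$, and proves \eqref{eq:sparse}.

\paragraph{Step 4: Extracting a code.}
Delete the sets $Z$ for all choices of $c$, $j$ and $\beta$. By \eqref{eq:sparse} the number of elements removed is at most
\[
LwB\cdot2\lambda Sq^2=\frac{16w}{\eps^2m^4}\,MSq^2\le\frac{\eps^2}{4}MSq^2,
\]
provided that $C^4\ge64w$. So at least $\eps^2M/4$ of the remaining elements share one $\Six$-label $J$ and one $\Sco$-label. Call this set $\Omega_3$, and let $\cC=\{c:(c,J)\in\cI\}$.

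Let $V_i$ be the set of $\Sv_i$-labels. For $v\in V_i$ and $c\in\cC$, let $\chi(v)_c$ be the value of $x_i$ that $\varphi_{c,J}$ gives to $v$. Take $\omega\in\Omega_3$, and let $c'$ be its $\Scl$-label. Then $c'\in\cC$, because $\omega\in\Omega_1$. For each $c\in\cC$, the pattern $\varphi_{c,J}(\omega)$ has $z=0$ by the deletion, and has $\mu_{\Scl}=\mathbf 1[c=c']$ by \eqref{eq:onehot}. By \ref{r:xor}, the four vectors of $\omega$ sum to $\mathbf e_{c'}$.

Let $E_{c'}$ consist of the quadruples of $\Sv_i$-labels of the elements of $\Omega_3$ with $\Scl$-label $c'$. The third and fourth keys show that these elements have distinct fronts and distinct backs. The last four keys show that those with a common $\Sgr$-label form a matching. We have therefore built an $(N,G)$-code with at least $\eps^2M/4>C^2m^{w-2}/4$ edges. For large $C$ this contradicts \eqref{eq:forbid}.
\end{proof}

\subsection{An Unconditional Relation}\label{sec:relation}

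It remains to build an ordinary relation in which the bound of $n$ variables replaces the bounds on the sorts. Write the nominal size of $X$ as $q^{c_X}m^{d_X}$. We also allow the empty sort, with $c_\emptyset=d_\emptyset=0$. Let $k=p+2$. Introduce $3k-2$ \emph{large pads} and $(p+1)k-p$ \emph{small pads}. Each pad is a new one-bit component.

The coordinates of our relation are called \emph{slots}, and each slot holds a set of components. There are three kinds.
\begin{itemize}
\item The \emph{master slot} holds all components of a pattern.
\item Each pad has a \emph{private slot}, which holds only that pad.
\item For every sort $X$, and every set $\Pi$ of $3-c_X$ large pads and $p+1-d_X$ small pads, a slot $(X,\Pi)$ holds $X\cup\Pi$.
\end{itemize}
The alphabet of a slot is the set of assignments to its components, and $D$ is the disjoint union of these alphabets. Let $R^+$ be the set of tuples in which each slot has a value from its own alphabet, any two slots agree on shared components, and the master slot has a pattern in $Q$. Let
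\[
R=R^+\setminus\{\text{tuples in which the pattern is full and every pad is }1\}.
\]

\begin{theorem}\label{thm:nrd}
If \eqref{eq:forbid} holds, then $\NRD(R,n)=O(n^k)$.
\end{theorem}

\begin{proof}
We first restate Lemma~\ref{lem:core}. Given a system, let $m$ be the maximum of $|X'|^{1/d_{X'}}$ over the nonempty sorts with $c_{X'}=0$. Then let $q$ be the maximum of $(|X|/m^{d_X})^{1/c_X}$ over the sorts with $c_X>0$. The sort $\Sco$ ensures that $q\ge1$, so the lemma applies. For the maximizing sorts $X$ and $X'$ it gives
\begin{equation}\label{eq:monomial}
|\Omega|\le C|X|^{\alpha}|X'|^{\alpha'},\qquad\text{where }\alpha=\frac2{c_X}\text{ and }\alpha'=\frac{p-\alpha d_X}{d_{X'}} .
\end{equation}
Here $\alpha'\ge0$, because $\alpha d_X\le2w\le p$. Also $\alpha+\alpha'\le k$.

Now take a non-redundant instance of $\CSP(R)$, and fix a witness for each constraint. If a witness maps its constraint outside $R^+$, then the violation is visible in at most two slots. No other constraint has the same variables in those slots. So there are $O(n^2)$ such constraints, and we discard them along with their witnesses. Each remaining witness maps every remaining constraint into $R^+$.

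The label of a pad in a constraint is the list of its values under the remaining witnesses. For a tuple $\pi$ of labels, one for each pad, let $\Omega_\pi$ be the set of constraints with these labels. The witness of any member of $\Omega_\pi$ sets every pad to $1$ throughout $\Omega_\pi$. So each nonempty $\Omega_\pi$ is a system, with the patterns read from the master slot.

Let $F_{X,\Pi}(\pi_\Pi)$ be the number of variables that occur in slot $(X,\Pi)$ of a constraint whose pad labels on $\Pi$ are $\pi_\Pi$. Such a variable determines both $\pi_\Pi$ and the $X$-label. Hence
\[
\sum_{\pi_\Pi}F_{X,\Pi}(\pi_\Pi)\le n,
\]
and in every nonempty $\Omega_\pi$ we have $|X|\le F_{X,\Pi}(\pi_\Pi)$ and $1\le F_{\emptyset,\Pi}(\pi_\Pi)$.

Fix $X$ and $X'$. Spread the weight $\alpha$ evenly over the slots $(X,\Pi)$, the weight $\alpha'$ over the slots $(X',\Pi)$, and the weight $k-\alpha-\alpha'$ over the slots $(\emptyset,\Pi)$. The total weights of the slots containing a given large pad and a given small pad are, respectively,
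\[
\frac{3k-\alpha c_X}{3k-2}=1\qquad\text{and}\qquad\frac{(p+1)k-\alpha d_X-\alpha'd_{X'}}{(p+1)k-p}=1 .
\]
By Fact~\ref{fact:finner}, the sum of $|X|^\alpha|X'|^{\alpha'}$ over all nonempty $\Omega_\pi$ is at most $n^k$. There are only $O(1)$ pairs $X,X'$, so \eqref{eq:monomial} gives $\sum_\pi|\Omega_\pi|=O(n^k)$.
\end{proof}

\section{Lower Bounding Kernel Size}\label{sec:kernels}

\subsection{Hiding a Non-redundant Constraint}\label{sec:hide}

Take $b,m,q$ and a list of $M$ equations as in Section~\ref{sec:plant}. We define an instance $I$ of $\CSP(R)$. Give each large pad $q$ names and each small pad $m$ names. The variables are as follows.
\begin{itemize}
\item The master slot has one variable for each cell.
\item A private slot has one variable for each name of its pad.
\item A slot $(X,\Pi)$ has one variable for each choice of a name of sort $X$ and names for the pads in $\Pi$.
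\end{itemize}
For each cell and each choice of names for all the pads, $I$ has the constraint formed by the corresponding variables. Put $n_0=q^3m^{p+1}$. Then $I$ has $n=\Theta(n_0)$ variables, $\log n=\Theta(b)$, and
\begin{equation}\label{eq:size}
|I|=m^{p+1}q^2\cdot q^{3k-2}m^{(p+1)k-p}=m\,n_0^k=\Theta(n^k\log^Tn).
\end{equation}

Our reductions start from $M$ equations, either null or planted with noise rate at most $m^{-\ell-5}$. Choose a cell $(e^\circ,J^\circ,u^\circ)$ and names for all the pads uniformly at random. These choices index one constraint, which we call the \emph{root}. Flip the right sides of all equations in the class of $e^\circ$, and then build $I$.

In the null case the flipped right sides are still uniform, so $I$ is independent of the root. For the planted case we have the following.

\begin{lemma}\label{lem:hide}
In the planted case, with probability at least $\mathrm e^{-4}-o(1)$, both of the following hold.
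\begin{enumerate}[label=(\roman*)]
\item The root has a witness in $I$ under which its master variable is full and its private variables are $1$.
\item Every instance of $\CSP(R)$ with the same variables and satisfying assignments as $I$ has a constraint that agrees with the root in the master slot and in all private slots.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $e^\circ$ is isolated with probability at least $(1-1/N)^{4(N-1)}-2G/N\ge\mathrm e^{-4}-o(1)$. The probability that some block has more than $w$ noisy equations is at most $B(Am^{-\ell-5})^{w+1}\le1/m$. So with the stated probability, Lemma~\ref{lem:plant} applies to the planted solution.

For a set $Y$ of pad names, define an assignment $\varphi_Y$ as follows. It uses the values from Lemma~\ref{lem:plant}, and it sets a pad to $1$ exactly at the names in $Y$. Every $\varphi_Y$ maps all constraints of $I$ into $R^+$. If $Y^\circ$ is the set of pad names of the root, then $\varphi_{Y^\circ}$ proves (i).

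For (ii), the equivalent instance has a constraint $\omega$ that $\varphi_{Y^\circ}$ violates. Whenever $|Y|\le1$, the assignment $\varphi_Y$ satisfies $I$, and hence satisfies $\omega$. The case $Y=\emptyset$ shows that each slot of $\omega$ holds a variable created for that slot, and that these variables agree on all components other than pads. The cases $|Y|=1$ show that all slots of $\omega$ containing a given pad use the same name for it. So $\varphi_{Y^\circ}$ maps $\omega$ into $R^+$, and therefore into $R^+\setminus R$. This forces the master and private variables of $\omega$ to be those of the root.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

Let $\delta$ be given by Hypothesis~\ref{hyp:A}. Take an integer $d\ge\max(11,12/\delta)$, and set $\ell=7$ and $g=d-8$. Then $w=2d-1$. Lemma~\ref{lem:kikuchi} gives
\[
\Phi(m^d,m^g)=O(m^{2d-4}\log2m)=O(m^{w-2}),
\]
so $\NRD(R,n)=O(n^k)$ by Theorem~\ref{thm:nrd}. The problem $\XOR(2-1/d,\delta)$ has $M$ equations and noise rate at most $m^{-12}$, as Section~\ref{sec:hide} requires. Let $\gamma$ be its hardness exponent, and choose $T>\max(t,1/\gamma)$. Any polynomial in $n$ is then $2^{O(b)}=2^{O(N^{1/(dT)})}$, which is less than $2^{N^\gamma}$ for large $b$.

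For (a), run the supposed algorithm on $I$. Accept if its output is within the size bound and has a constraint that agrees with the root in the master and private slots. Each output constraint matches at most one possible root. So by \eqref{eq:size}, we accept in the null case with probability $O(\log^{t-T}n)=o(1)$. By Lemma~\ref{lem:hide}(ii), we accept in the planted case with probability at least $\frac23\mathrm e^{-4}-o(1)>0.012$. Fixing the randomness and negating the answer gives a circuit that contradicts Hypothesis~\ref{hyp:A}.

For (b), use the relation $R^\times$ of Fact~\ref{fact:product}, whose non-redundancy is also $O(n^k)$. Add to $I$ a circuit with $O(n)$ gates which requires that some master variable is full and that, for every pad, some private variable is $1$. The resulting instance is unsatisfiable, since $I$ has a constraint for every such combination of variables. When Lemma~\ref{lem:hide}(i) holds, deleting the root makes it satisfiable, so every unsatisfiable subinstance contains the root. We accept if the output is within the size bound and contains the root, and conclude as in (a). \qed

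\subsection{Proof of Theorem~\ref{thm:general}}

Let $\rho$ be given by Lemma~\ref{lem:ldc}. For a large integer $d$, set $g=1$ and $\ell=\lceil(1/2-\rho)d\rceil+2$. Then
\[
\Phi(m^d,m)=O(m^{1+(3/2-\rho)d})=O(m^{w-2}),
\]
so $\NRD(R^\times,n)=O(n^k)$. Put $\kappa=(w+1)/d$ and $\delta=(\ell+5)/d$. We have $\kappa+\delta\le2-2\rho+13/d<2$, so Hypothesis~\ref{hyp:B} applies with some exponent $\gamma$. Choose $T>\max(t,1/\gamma)$. Suppose that $\CSP(R^\times)$ has a compression to $O(n^k\log^tn)$ bits.

\paragraph{Encrypting the root.}
An input to $\XOR(\kappa,\delta)$ has $mM$ equations. Use $M$ of them to choose the root and build $I$ as in Section~\ref{sec:hide}. Write the index of the root as a string $r\in\{0,1\}^K$, where $K=O(b)$. From the unused equations take disjoint batches $H_0,\dots,H_K$, each of $mN$ equations. For $i\ge1$, add $r_i$ to every right side in $H_i$.

We add to $I$ a circuit with $4N$ new Boolean variables, which form an assignment $x'$ to the unknowns. The circuit does the following.
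\begin{enumerate}
\item It checks that $x'$ violates at most a tenth of $H_0$.
\item It sets $r'_i=1$ exactly when $x'$ violates most of $H_i$.
\item It checks that $r'$ is the index of a constraint of $I$ whose master variable is full and whose private variables are $1$.
\end{enumerate}
There are only $O(n_0/q)$ master and private variables, so the circuit needs $o(n)$ gates. It depends on the root only through the modified right sides.

For a set $Y$ of indices of constraints of $I$, let $I_Y$ consist of those constraints together with the circuit. Let $\mathsf{K}(Y)$ be the compression of $I_Y$. It has at most $y$ bits, for some $y=\Theta(n^k\log^tn)$.

Our distinguisher picks $Y$ uniformly at random. It accepts if there is a set $Y'$ such that $\mathsf K(Y')=\mathsf K(Y)$ and exactly one of $Y,Y'$ contains $r$. This is a nondeterministic computation of size polynomial in $n$.

\paragraph{The planted case.}
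Fix the planted solution, and consider the batches before the bits $r_i$ are added. For a fixed $x'$, their equations are violated independently and with a common probability. Apply Hoeffding's inequality and a union bound over the $2^{4N}(K+1)$ choices of $x'$ and a batch. With probability $1-o(1)$, every $x'$ violates, in every batch, a fraction within $1/20$ of its common probability.

In that event the planted solution passes the first check. Moreover, any $x'$ that passes it violates at most a fifth of each unmodified batch, and so yields $r'=r$. Thus $I_Y$ is unsatisfiable whenever $r\in Y$. If Lemma~\ref{lem:hide}(i) also holds, then $I_Y$ is satisfiable whenever $r\notin Y$. The compression must distinguish these two situations, so we reject. The acceptance probability is therefore at most $1-\mathrm e^{-4}+o(1)$.

\paragraph{The null case.}
All modified right sides are uniform, so $r$ is independent of $Y$ and of the function $\mathsf K$. This function takes fewer than $2^{y+1}$ values. So with probability at least $1-2^{1-y}$, the fiber of $\mathsf K$ containing $Y$ has at least $2^{|I|-2y}$ members. On a family of sets this large, membership is constant for at most $2y$ indices. Hence we reject with probability at most $2^{1-y}+2y/|I|$, which is $o(1)$ by \eqref{eq:size}.

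Since $\mathrm e^{-4}>1/100$, fixing the randomness gives a nondeterministic circuit that contradicts Hypothesis~\ref{hyp:B}. Finally, an instance with $O(n^k)$ constraints can be written in $O(n^k\log n)$ bits, so the case $t=1$ gives the statement about kernels. \qed

\section{Conclusion}

We have constructed finite relations for which almost all constraints of a large instance are redundant, yet a small equivalent instance cannot be found efficiently if noisy 4XOR is hard. Our lower bounds rest on average-case hypotheses, and the one for arbitrary kernels also rests on an open statement about codes. Removing Hypothesis~\ref{hyp:C} from Theorem~\ref{thm:general} is a natural next step.

The gap we obtain is polylogarithmic because rule~\ref{r:shift} is realized with Hadamard codes, which have exponential length. We expect that the true gap can be much larger.

\begin{conjecture}
There are a finite relation $R$ and a constant $\eps>0$ such that $\CSP(R)$ has no compression to $O(n^\eps\NRD(R,n))$ bits.
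\end{conjecture}

\begin{thebibliography}{KMOW17}

\bibitem[ABW10]{ABW10}
B.~Applebaum, B.~Barak, and A.~Wigderson. Public-key cryptography from different assumptions. In \emph{STOC}, 2010.

\bibitem[AGKM23]{AGKM23}
O.~Alrabiah, V.~Guruswami, P.~K. Kothari, and P.~Manohar. A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation. In \emph{STOC}, 2023.

\bibitem[Ale03]{Ale03}
M.~Alekhnovich. More on average case vs approximation complexity. In \emph{FOCS}, 2003.

\bibitem[BCG$^+$26]{BCG26}
J.~Brakensiek, D.~Conlon, V.~Guruswami, X.~He, J.~Nie, M.~Sankar, and H.-H.~H. Yu. Upper bounds for CSP non-redundancy via locally decodable codes. arXiv:2610.38664, 2026.

\bibitem[BCK20]{BCK20}
C.~Bessiere, C.~Carbonnel, and G.~Katsirelos. Chain length and CSPs learnable with few queries. In \emph{AAAI}, 2020.

\bibitem[BG25]{BG25}
J.~Brakensiek and V.~Guruswami. Redundancy is all you need. In \emph{STOC}, 2025.

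\bibitem[BGJ$^+$25]{BGJ25}
J.~Brakensiek, V.~Guruswami, B.~M.~P. Jansen, V.~Lagerkvist, and M.~Wahlstr\"om. The richness of CSP non-redundancy. arXiv:2507.07942, 2025.

\bibitem[BGP26]{BGP26}
J.~Brakensiek, V.~Guruswami, and A.~Putterman. Separating non-redundancy and chain length. arXiv:2609.17914, 2026.

\bibitem[Car22]{Car22}
C.~Carbonnel. On redundancy in constraint satisfaction problems. In \emph{CP}, 2022.

\bibitem[CJP20]{CJP20}
H.~Chen, B.~M.~P. Jansen, and A.~Pieterse. Best-case and worst-case sparsifiability of Boolean CSPs. \emph{Algorithmica}, 82(8), 2020.

\bibitem[CL24]{CL24}
Y.~Chen and J.~Li. Hardness of range avoidance and remote point for restricted circuits via cryptography. In \emph{STOC}, 2024.

\bibitem[Dru15]{Dru15}
A.~Drucker. New limits to classical and quantum instance compression. \emph{SIAM J. Comput.}, 44(5), 2015.

\bibitem[DvM14]{DvM14}
H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), 2014.

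\bibitem[Efr12]{Efr12}
K.~Efremenko. 3-query locally decodable codes of subexponential length. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem[Fin92]{Fin92}
H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20(4), 1992.

\bibitem[FKO06]{FKO06}
U.~Feige, J.~H. Kim, and E.~Ofek. Witnesses for non-satisfiability of dense random 3CNF formulas. In \emph{FOCS}, 2006.

\bibitem[FS11]{FS11}
L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. Syst. Sci.}, 77(1), 2011.

\bibitem[GKST06]{GKST06}
O.~Goldreich, H.~Karloff, L.~J. Schulman, and L.~Trevisan. Lower bounds for linear locally decodable codes and private information retrieval. \emph{Comput. Complexity}, 15(3), 2006.

\bibitem[Hav26]{Hav26}
I.~Haviv. Kernelization bounds for constrained coloring. In \emph{MFCS}, 2026.

\bibitem[JP19]{JP19}
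B.~M.~P. Jansen and A.~Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. \emph{ACM Trans. Comput. Theory}, 11(4), 2019.

\bibitem[KdW04]{KdW04}
I.~Kerenidis and R.~de Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem[KMOW17]{KMOW17}
P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer. Sum of squares lower bounds for refuting any CSP. In \emph{STOC}, 2017.

\bibitem[LW20]{LW20}
V.~Lagerkvist and M.~Wahlstr\"om. Sparsification of SAT and CSP problems via tractable extensions. \emph{ACM Trans. Comput. Theory}, 12(2), 2020.

\bibitem[RRS17]{RRS17}
P.~Raghavendra, S.~Rao, and T.~Schramm. Strongly refuting random CSPs below the spectral threshold. In \emph{STOC}, 2017.

\bibitem[Rud97]{Rud97}
S.~Rudich. Super-bits, demi-bits, and NP/qpoly-natural proofs. In \emph{RANDOM}, 1997.

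\bibitem[SV26]{SV26}
A.~Sharma and S.~Velusamy. Characterizing streaming decidability of CSPs via non-redundancy. arXiv:2604.21922, 2026.

\bibitem[WEM19]{WEM19}
A.~S. Wein, A.~El Alaoui, and C.~Moore. The Kikuchi hierarchy and tensor PCA. In \emph{FOCS}, 2019.

\end{thebibliography}

\end{document}
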